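\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\Lk}{\Lambda_\kappa}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Ht}[1]{H^{#1}_{\rm tan}}
\newcommand{\Lt}{{\rm Lip}_{\rm tan}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title{Ill-Posedness of the Motion of Inviscid Liquid Crystals\\ with a Free Boundary and No Surface Tension}
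\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Luo and Yu proved that the free-boundary Lin--Liu equations for an inviscid nematic liquid crystal are locally well-posed when the surface tension $\sigma$ is positive. We show that surface tension cannot be removed, even under the Taylor sign condition. When $\sigma=0$, a generic $C^\infty$ initial datum satisfying the compatibility conditions of all orders has no regular solution, on any time interval, near any point of the free surface. Consequently, uniform estimates fail in the limit of vanishing surface tension and viscosity. The reason is that the Neumann condition for the director makes the equation of the free surface elliptic in space-time. For small $\sigma>0$ we also prove that a flat equilibrium is nonlinearly unstable, with growth rate asymptotic to $2/(3\sqrt3\,\sigma)$.
\end{abstract}

\section{Introduction}
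Consider a layer of inviscid nematic liquid crystal filling a region $\mathcal D_t\subset\T^2\times\R$, where $\T=\R/2\pi\mathbb Z$. In the Lin--Liu model \cite{Lin,LinLiu}, the velocity $u$, the pressure $P$ and the director $d\in\mathbb S^2$ satisfy
\begin{equation}\label{eu}
\begin{cases}
\p_tu+u\cdot\nabla u+\nabla P=-\dive(\nabla d\odot\nabla d)-ge_3,\qquad \dive u=0,\\
\p_td+u\cdot\nabla d=\Delta d+|\nabla d|^2d.
\end{cases}
\end{equation}
Here $(\nabla d\odot\nabla d)_{ij}=\p_id\cdot\p_jd$. The gravity $g\ge0$ is fixed, and all constants may depend on it. The upper boundary moves with the fluid. If $\mathbf n$ is its outer normal and $H$ the sum of its principal curvatures, the boundary conditions are
\begin{equation}\label{bc}
P=\sigma H,\quad \p_{\mathbf n}d=0\quad\text{on the free surface},\qquad u^3=0,\quad\p_3d=0\quad\text{on }\{x_3=-1\}.
\end{equation}
At $t=0$ we take $\mathcal D_0=\Omega:=\T^2\times(-1,0)$ and $(u,d)=(u_0,d_0)$, and we write $\Gamma=\T^2\times\{0\}$.

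Two of our results also allow a viscosity $\nu\ge0$. This means that $\nu\Delta u$ is added to the right side of the momentum equation, that $P\mathbf n-\nu(\nabla u+\nabla u^T)\mathbf n=\sigma H\mathbf n$ on the free surface, and that $\nu\p_3u^1=\nu\p_3u^2=0$ on the bottom. Unless it is mentioned, $\nu=0$.

Luo and Yu \cite{LY} proved local well-posedness of \eqref{eu}--\eqref{bc} for each fixed $\sigma>0$, with $g=0$. This leaves open whether the Taylor sign condition $-\p_{\mathbf n}P\ge c>0$ can replace surface tension, and whether the solutions have a limit as $\sigma\to0$. We show that the first answer is no, and that the uniform bounds needed for a regular limit fail for generic data.

\subsection{History and background}
For the Euler equations, the Taylor sign condition is what decides well-posedness when $\sigma=0$. Ebin \cite{Ebin} found ill-posedness when it fails. When it holds, the problem is well-posed by the work of Wu \cite{Wu99}, Lindblad \cite{Lindblad} and Coutand and Shkoller \cite{CS}. One can then pass to the limit $\sigma\to0$ \cite{AM,SZ} and to the inviscid limit \cite{MR}. The picture for ideal magnetohydrodynamics is similar: see Gu and Wang \cite{GW} for well-posedness, Gu, Luo and Zhang \cite{GLZ} for the limit $\sigma\to0$, and Hao and Luo \cite{HL} for ill-posedness when the sign is wrong. Wang and Xin \cite{WX} treat an inviscid fluid coupled to a diffusing magnetic field, in the presence of surface tension.

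It is classical in physics that a field in the bulk can destabilize a flat surface. Examples are stressed solids \cite{AT,Grinfeld} and ferrofluids \cite{CR}. Our instability has the same energetic origin as the first of these: corrugating the surface releases elastic energy. To our knowledge, it has not been observed before for \eqref{eu}--\eqref{bc}.

The closest mathematical results concern vortex sheets. Lebeau \cite{Lebeau}, Kamotski and Lebeau \cite{KL} and Wu \cite{Wu06} showed that an elliptic interface equation forces extra regularity on solutions, and so restricts their initial data. See \cite{Metivier,LMX} for first-order systems. We borrow this principle. In our problem there is no closed equation for the interface, because it is coupled to a heat flow and to the vorticity which that flow creates.

\subsection{The Lagrangian description}
Let $\eta$ be the flow map, and put
\[
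v=\p_t\eta,\qquad \phi=d\circ\eta,\qquad \tau=\p_t\phi,\qquad q=P\circ\eta .
\]
Let $A=(\nabla\eta)^{-1}$, $D_i=A_i^j\p_j$ and $G^{jl}=A_i^jA_i^l$. We write $B^c=D\phi^c\in\R^3$ for $c=1,2,3$, and $N=\p_1\eta\times\p_2\eta$, so that $N_i=A_i^3$. The symbol $\pb$ stands for $\p_1$ or $\p_2$. For $\sigma=0$, the equations near $\Gamma$ become
\begin{equation}\label{la}
\begin{cases}
\p_tv^i+\p_j\big(A_i^jq+A_l^jB_l^cB_i^c\big)+g\delta_{i3}=0,\qquad \det\nabla\eta=1,\\
\tau=\p_j(G^{jl}\p_l\phi)+|B|^2\phi,\qquad|\phi|=1,\\
q=0,\quad G^{3l}\p_l\phi=0\quad\text{on }\Gamma,\\
(\eta,v,\phi)=({\rm id},u_0,d_0)\quad\text{at }t=0.
\end{cases}
\end{equation}
For $y_0\in\Gamma$ and $0<r\le1$, let $\Gamma_r\subset\Gamma$ be the disc with center $y_0$ and radius $r$. Put $U_r=\Gamma_r\times(-r,0)$, $Q_r=Q_r(y_0)=(0,r)\times U_r$ and $\Sigma_r=(0,r)\times\Gamma_r$.

\begin{defn}\label{def}
A \emph{local solution} on $Q_r$ is a triple $(\eta,\phi,q)$ which satisfies \eqref{la} there in the sense of distributions, and for which
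\begin{equation}\label{norm}
\|(\eta,\phi,q)\|_{Q_r}:=\sum_{j\le2}\|\pb^j(\eta,\phi)\|_{L^\infty(0,r;W^{1,\infty}(U_r))}+\sum_{j\le1}\|\pb^j(v,\tau,q)\|_{L^\infty(0,r;W^{1,\infty}(U_r))}<\infty .
\end{equation}
No condition is imposed on $\p U_r\setminus\Gamma$.
\end{defn}

The equations imply that $G^{3l}\p_l\phi$ is Lipschitz in $y$ and that $v$ is continuous, so the boundary and initial conditions make sense. By Sobolev embedding, \eqref{norm} is finite in the class used in \cite{LY}, where $v,\phi\in L^\infty_tH^{5.5}$ and $\tau,q\in L^\infty_tH^{4.5}$. Like the conormal norms of \cite{MR}, it contains only one normal derivative.

\subsection{Main theorems}
A \emph{datum} is a pair $(u_0,d_0)\in C^\infty(\bar\Omega)$ with $\dive u_0=0$, $u_0^3=0$ on the bottom, and $|d_0|=1$. It determines formally all time derivatives of a solution at $t=0$. Let $\XX$ be the set of data for which, with $\sigma=0$, the Neumann condition for $d$ holds to all orders in $t$; see Section~\ref{s:comp}. The initial value of every smooth solution lies in $\XX$. With the $C^\infty$ topology, $\XX$ is a complete metric space.

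\begin{thm}[Main theorem]\label{main}
Let $\sigma=0$. There is a dense $G_\delta$ set $\mathcal G\subset\XX$ such that, if $(u_0,d_0)\in\mathcal G$, then \eqref{la} has no local solution on $Q_r(y_0)$ for any $y_0\in\Gamma$ and any $r>0$.
\end{thm}

\begin{rmk}
The Taylor sign condition defines an open subset of $\XX$, so generic data satisfying it have no solution. For $g>0$ this subset contains a neighborhood of the rest state $u_0=0$, $d_0={\rm const}$, where $-\p_{\mathbf n}P=g$. Thus nonexistence occurs for arbitrarily small smooth data under arbitrarily strong gravity.
\end{rmk}

Theorem \ref{main} follows from a necessary condition for solvability, in which the data need not be smooth.

\begin{thm}[The obstruction]\label{obs}
Let $k\ge2$ be an integer, let $M,\mu,K>0$ and $0<r\le1$. There are $\rho=\rho(k,M,\mu,r)>0$ and $C=C(k,M,\mu,r,K)$ with the following property. Suppose that
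\[
\|\curl u_0\|_{H^k(\Omega)}+\|d_0\|_{H^{k+2}(\Omega)}\le K,\qquad a_0:=\big(\p_\alpha d_0\cdot\p_\beta d_0(y_0)\big)_{\alpha,\beta=1,2}\ge\mu\,{\rm Id}.
\]
If \eqref{la} has a local solution with $\|(\eta,\phi,q)\|_{Q_r(y_0)}\le M$, then
\[
\|u_0^3\|_{H^k(\Gamma_\rho)}\le C .
\]
\end{thm}

\begin{cor}[Failure of uniform estimates]\label{limit}
Let $(u_0,d_0)\in\mathcal G$ and $0<r\le1$. Let $(\eta_n,\phi_n,q_n)$ be classical solutions on $[0,r]$, with initial domain $\Omega$, surface tensions $\sigma_n\to0$ and viscosities $\nu_n\to0$, where $\nu_n=0$ is allowed. If their initial values converge to $(u_0,d_0)$ in $L^2$, then $\|(\eta_n,\phi_n,q_n)\|_{Q_r(y_0)}\to\infty$ for every $y_0\in\Gamma$.
\end{cor}

The last theorem measures the instability for $\sigma>0$. It concerns the flat equilibrium $u=0$, $d=(\cos x_1,\sin x_1,0)$, $P=-gx_3$. Put $n=\lceil 2/(3\sigma)\rceil$. We consider classical solutions which are independent of $x_2$ and have the form
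\begin{equation}\label{planar}
u^2=0,\qquad d=(\cos\theta,\sin\theta,0),\qquad\theta=x_1+\vartheta,\qquad\mathcal D_t=\{-1<x_3<h(t,x_1)\},
\end{equation}
with $u,\vartheta,h$ of period $2\pi/n$ in $x_1$. Their initial values are required to satisfy
\begin{equation}\label{planardata}
h=0,\qquad u_0=\delta\,\nabla\frac{\cos(nx_1)\cosh(n(x_3+1))}{n\sinh n},\qquad\|\nabla\vartheta_0\|_{L^2}\le\|u_0\|_{L^2}.
\end{equation}

\begin{thm}[The growth rate]\label{rate}
Let $\lambda_\sigma=2/(3\sqrt3\,\sigma)$. For each $\varepsilon\in(0,1)$ there are $c,C>0$ such that the following holds whenever $0<\sigma\le c$, $0<\delta\le c$ and $0\le\nu\le c\sigma$. If a classical solution on $[0,T]$ satisfies \eqref{planar}, \eqref{planardata} and $\|\p_1h\|_{L^\infty}\le c$, then
\[
C^{-1}\delta e^{(1-\varepsilon)\lambda_\sigma t}\le\|\p_1h(t)\|_{L^2(\T)}\le C\delta e^{(1+\varepsilon)\lambda_\sigma t}\qquad(\sigma\le t\le T).
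\]
\end{thm}

In particular, let $\delta$ be any fixed positive power of $\sigma$. Within time $O(\sigma\log(1/\sigma))$, either the solution ceases to exist or its slope reaches a value independent of $\sigma$.

\begin{rmk}
All these results concern the Neumann condition in \eqref{bc}. We make no claim about other anchoring conditions. Theorem \ref{main} does not exclude solutions for analytic data, or weak solutions outside the class \eqref{norm}.
\end{rmk}

\subsection{Main difficulties and ideas of the proof}
\paragraph*{An elliptic equation on the free surface.}
In terms of the vector fields $X^c=B^c_jD_j$, the momentum equation reads
\[
\Big(\p_t^2+\sum_c(X^c)^2\Big)\eta=-Dq-\tau^cB^c-ge_3 .
\]
The sign of the sum is opposite to the one in elastodynamics. The Neumann condition says exactly that each $X^c$ is tangent to $\Gamma$. The normal component of this equation is therefore a second-order equation on the space-time boundary. It is elliptic wherever $\pb d$ has rank two.

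\paragraph*{The pressure is of lower order.}
The terms with third derivatives of $d$ in the equation for $q$ can be rewritten, using the heat flow, as $\dive(\tau^cB^c)$. Together with $q|_\Gamma=0$, this makes the Taylor term a lower-order term in the boundary equation. Its sign plays no role.

\paragraph*{A local bootstrap.}
The rank of $\pb d$ cannot be two everywhere, since $\T^2$ does not cover $\mathbb S^2$. All estimates must therefore be local. They must also start from finite regularity, although the vorticity and the flow map are not smoothed by the equations. We gain one tangential derivative at a time. The top-order errors are controlled by time integrals of $\nabla v$ and $\nabla\tau$, and are absorbed on short time intervals.

\paragraph*{Compatibility conditions.}
Nonexistence would be of little interest if it were caused by a mismatch between the initial and boundary conditions. We therefore impose all compatibility conditions, which are nonlinear and nonlocal. We show that a change of $u_0$ which is small in $H^k(\Omega)$ can be compensated by a change of $d_0$ which is small in $H^{k+2}(\Omega)$. Such a change controls $u_0^3|_\Gamma$ only in $H^{k-1/2}$, and Theorem \ref{obs} demands half a derivative more.

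\subsection{Organization of this article}
Section 2 collects linear estimates, and Section 3 derives the identities satisfied by a local solution. Theorem \ref{obs} is proved in Sections 4--6. Section 7 constructs compatible data. Theorem \ref{main} and Corollary \ref{limit} are proved in Section 8, and Theorem \ref{rate} in Section 9.

\paragraph*{List of notations}
\begin{enumerate}
\item Repeated indices are summed, and $\alpha,\beta,\ell\in\{1,2\}$. The symbol $\pb^m$ is a tangential derivative of order $m$.
\item $\Ht m$ is the space of $f$ with $\pb^jf\in L^2(Q_r)$ for all $j\le m$. For $m=-1$ this is no condition. $\Lt$ is the space of $f$ with $f,\pb f\in L^\infty(Q_r)$.
\item $\LL^m$ is the space of $f$ with $f,\nabla f\in L^\infty(Q_r)$ and $\nabla f\in\Ht{m-1}$. Thus $\LL^m\subset\Lt\cap\Ht m$.
\item $|\cdot|_s$ is the norm of $L^2(0,1;H^s(\Gamma))$.
\item $F(\cdot)$ is a smooth function of its arguments, which may change from line to line.
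\end{enumerate}

\section{Preliminary results}
\subsection{Horizontal mollification}
Let $\Lk$ be convolution in $(y_1,y_2)$ with a standard even mollifier of radius $\kappa$, where $\kappa<r/4$. For $0<\rho\le r/2$, choose a smooth cutoff $\chi=\chi_0(t)\chi_1(y)$ with $0\le\chi_0,\chi_1\le1$ and $\chi_0$ nonincreasing. We require that $\chi=1$ on $Q_{\rho/2}$, and that $\chi=0$ if $t\ge\rho$ or $y\in\Omega\setminus U_\rho$. Define
\[
[f]_m=\sum\|\chi\Lk\pb^mf\|_{L^2(Q_r)},
\]
where the sum is over all tangential derivatives of order $m$. This is finite for every bounded $f$.

Constants $C$ are independent of $\kappa$. Constants $C_0$ are also independent of $\rho$, of $\chi$, and of the $\Ht m$ norms in the hypotheses. We write $\RR$ for a function with $\|\RR\|_{L^2(Q_{r/2})}\le C$.

\begin{lem}[Commutators]\label{comm}
Let $m\ge1$.
\begin{enumerate}
\item[(i)] If $a\in\Lt\cap\Ht m$ and $f\in L^\infty\cap\Ht{m-1}$, then $\Lk\pb^m(af)=a\Lk\pb^mf+\RR$.
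\item[(ii)] If $f\in\Lt\cap\Ht{m-1}$, then $\Lk\pb^mF(f)=F'(f)\Lk\pb^mf+\RR$.
\end{enumerate}
\end{lem}
\begin{proof}
Apply the Gagliardo--Nirenberg inequality $\|\pb^jf\|_{L^{2n/j}}\lesssim\|f\|_{L^\infty}^{1-j/n}\|f\|_{H^n}^{j/n}$ on each horizontal disc, and integrate in $(t,y_3)$. This shows that $L^\infty\cap\Ht n$ is closed under products and smooth functions. It also gives $\pb^if_1\,\pb^jf_2\in L^2$ for $f_1,f_2$ in this space and $i+j\le n$.

The difference $\pb^{m-1}(af)-a\pb^{m-1}f$ is a sum of terms $\pb^i(\pb a)\pb^jf$ with $i+j=m-2$. Hence its tangential gradient is in $L^2$. Friedrichs' lemma gives $\Lk\pb(a\pb^{m-1}f)=a\Lk\pb^mf+\RR$, and (i) follows. Part (ii) is trivial for $m=1$. For $m\ge2$, apply (i) with $m-1$ in place of $m$ to $F'(f)\pb f$.
\end{proof}

In particular, $\LL^m$ is closed under smooth functions, and
\begin{equation}\label{chain}
[\nabla F(f)]_m\le C_0[\nabla f]_m+C\qquad(f\in\LL^m,\ m\ge0).
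\end{equation}

\subsection{Trace estimates and elliptic estimates}
\begin{lem}[Traces]\label{trace}
Let $f\in\LL^m$, $m\ge0$, and let $\tilde\chi$ be $\chi$ or one of its derivatives. Then
\begin{equation}\label{tr1}
|\tilde\chi\Lk\pb^mf|_{-1/2}\le C,\qquad|\chi\Lk\pb^{m+1}f|_{-1/2}\le C_0[\nabla f]_m+C .
\end{equation}
If $m\ge1$ and $a\in\LL^m$, then
\begin{equation}\label{tr2}
|\chi\Lk\pb^m(af)-a\chi\Lk\pb^mf|_{1/2}\le C_0\|f\|_{L^\infty}[\nabla a]_m+C .
\end{equation}
\end{lem}
\begin{proof}
We use the trace map $H^1(\Omega)\to H^{1/2}(\Gamma)$ and the boundedness of $\pb:H^{1/2}(\Gamma)\to H^{-1/2}(\Gamma)$. The first bound is clear for $m=0$. For $m\ge1$ it holds because $\Lk\pb^{m-1}f$ is bounded in $L^2_tH^1(U_{r/2})$. The second follows from the first and from
\[
\chi\Lk\pb^{m+1}f=\pb(\chi\Lk\pb^mf)-\pb\chi\,\Lk\pb^mf,\qquad\|\chi\Lk\pb^mf\|_{L^2_tH^1}\le[\nabla f]_m+C.
\]
Finally, $\Lk\pb^m(af)-a\Lk\pb^mf$ is bounded in $L^2$. By Lemma \ref{comm}(i), its gradient is
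\[
\big(\Lk\pb^m(a\nabla f)-a\Lk\pb^m\nabla f\big)+\Lk\pb^m(f\nabla a)-\nabla a\,\Lk\pb^mf=f\Lk\pb^m\nabla a+\RR .
\]
This proves \eqref{tr2}.
\end{proof}

We use the standard Hodge estimate: if $z\in H^1(\Omega;\R^3)$ vanishes near the bottom, then
\begin{equation}\label{hodge}
\|\nabla z\|_{L^2}\lesssim\|\dive z\|_{L^2}+\|\curl z\|_{L^2}+\|z^3\|_{H^{1/2}(\Gamma)}+\|z\|_{L^2}.
\end{equation}

\begin{lem}[A space-time div--curl system]\label{model}
Let $a_0$ be a constant symmetric matrix with $a_0\ge\mu\,{\rm Id}$. Let $\zeta=(\zeta_0,\zeta_1,\zeta_2)$ be Lipschitz in $t\in[0,1]$ with values in $H^1(\Gamma)$, with $\zeta(1)=0$ and $\zeta_1(0)=\zeta_2(0)=0$. Suppose that
\[
\p_t\zeta_0+\p_\alpha(a_0^{\alpha\beta}\zeta_\beta)=f_0,\qquad\p_t\zeta_\alpha-\p_\alpha\zeta_0=f_\alpha,\qquad\p_1\zeta_2-\p_2\zeta_1=f_3 .
\]
Then, with a constant depending only on $\mu$ and $|a_0|$,
\[
|\zeta|_{1/2}+\|\zeta_0(0)\|_{L^2(\Gamma)}\lesssim|f|_{-1/2}+|\zeta|_{-1/2}.
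\]
\end{lem}
\begin{proof}
Take Fourier coefficients. For $\xi\ne0$ put $\omega=(a_0^{\alpha\beta}\xi_\alpha\xi_\beta)^{1/2}\sim|\xi|$ and
\[
z_\pm=\hat\zeta_0\mp i\omega^{-1}a_0^{\alpha\beta}\xi_\alpha\hat\zeta_\beta .
\]
Then $\p_tz_\pm=\pm\omega z_\pm+O(|\hat f|)$ and $z_+(0)=z_-(0)=\hat\zeta_0(0)$. Multiply by $\bar z_\pm$ and integrate in time. Since $z_+(1)=0$, we get
\[
|z_+(0)|^2+\omega\int_0^1|z_+|^2\lesssim\omega^{-1}\int_0^1|\hat f|^2,\qquad\omega\int_0^1|z_-|^2\lesssim|z_+(0)|^2+\omega^{-1}\int_0^1|\hat f|^2 .
\]
The last equation of the system gives $|\hat\zeta|\lesssim|z_+|+|z_-|+|\xi|^{-1}|\hat f_3|$. For $\xi=0$ we have $|\hat\zeta_0(0)|\le\int_0^1|\hat f_0|$. Summing over $\xi$ proves the lemma.
\end{proof}

\section{The structure of the equations}
Let $(\eta,\phi,q)$ be a local solution with norm at most $M$. Since $|\nabla\eta-{\rm Id}|\le Mt$, we may decrease $r$ so that each $\eta(t)$ is bi-Lipschitz on $U_r$. We group the unknowns as
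\[
Y=(\nabla\eta,\phi,\nabla\phi),\qquad W=(Y,\nabla v,\tau,\nabla\tau,\nabla q).
\]
By \eqref{norm}, both $W$ and $\pb Y$ belong to $\Lt$.

Let $(\gamma^{\alpha\beta})$ be the inverse of $(\p_\alpha\eta\cdot\p_\beta\eta)$. Since $N\cdot\p_3\eta=1$, the frame $\p_1\eta,\p_2\eta,N$ is uniformly nondegenerate. For a Lipschitz function $f$,
\begin{equation}\label{frame}
Df=\gamma^{\alpha\beta}\p_\alpha f\,\p_\beta\eta+(G^{3l}\p_lf)\frac{N}{|N|^2}.
\end{equation}

\subsection{Interior identities}
\begin{lem}\label{Blip}
$B$ is Lipschitz in $(t,y)$, and $\nabla B=F(W,\pb Y)$.
\end{lem}
\begin{proof}
We have $\p_tB=F(W)$. For the spatial derivatives, take $f=\phi^c$ in \eqref{frame}. The gradients of $\pb\eta$ and $\pb\phi$ are components of $\pb Y$. The director equation gives
\[
\p_3(G^{3l}\p_l\phi)=\tau-|B|^2\phi-\p_\alpha(G^{\alpha l}\p_l\phi),
\]
so the gradient of $G^{3l}\p_l\phi$ also has the form $F(W,\pb Y)$.
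\end{proof}

\begin{lem}\label{ident}
Put $\Phi^j=G^{jl}(\p_lq+2\tau\cdot\p_l\phi)$ and $S(w)=(D\cdot w)^2-D_iw^jD_jw^i$. Then
\begin{gather}
\p_tv+Dq+B_j^cD_jB^c+\tau^cB^c+ge_3=0,\label{mom}\\
\nabla v^i\times\nabla\eta^i=\curl u_0-\int_0^t\nabla\tau^c\times\nabla\phi^c,\qquad A_i^j\p_jv^i=0,\label{cauchy}\\
\p_j\Phi^j=\mathcal S:=S(v)+\sum_cS(B^c).\label{press}
\end{gather}
Moreover $\tau(0)=\tau_0:=\Delta d_0+|\nabla d_0|^2d_0$, and
\begin{equation}\label{heat}
\frac d{dt}\int_{U_r}\tau\cdot\xi+\int_{U_r}\Psi^j\cdot\p_j\xi=\int_{U_r}\p_t(|B|^2\phi)\cdot\xi,\qquad\Psi^j:=\p_t(G^{jl}\p_l\phi),
\end{equation}
for all $\xi\in H^1(U_r)$ vanishing near $\p U_r\setminus\Gamma$.
\end{lem}
\begin{proof}
We have $D\cdot B^c=\tau^c-|B|^2\phi^c$ and $\phi^cB^c=0$. Hence $(D\cdot B^c)B^c=\tau^cB^c$, which gives \eqref{mom}. Since $B_j^cD_jB^c=\frac12D|B|^2$, it follows that
\[
\p_t(v^i\nabla\eta^i)=-\nabla\big(q+\tfrac12|B|^2+g\eta^3-\tfrac12|v|^2\big)-\tau^c\nabla\phi^c .
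\]
Taking the curl gives the first identity in \eqref{cauchy}, a version of Cauchy's vorticity formula. The second is the time derivative of $\det\nabla\eta=1$.

In Eulerian variables, $u$ and $\nabla d$ are Lipschitz. Every Lipschitz field $w$ satisfies $\dive(w\cdot\nabla w)=\dive(w\dive w)-S(w)$ in distributions. The divergence of \eqref{mom} is therefore $D\cdot(Dq+2\tau^cB^c)=\mathcal S$, which is \eqref{press}.

By the Neumann condition, $\int\tau\cdot\xi=-\int G^{jl}\p_l\phi\cdot\p_j\xi+\int|B|^2\phi\cdot\xi$. The right side is Lipschitz in $t$. Differentiating gives \eqref{heat}. Setting $t=0$ and taking $\xi$ with compact support identifies the bounded function $\tau(0)$.
\end{proof}

Note that $\mathcal S=F(W,\pb Y)$. Also, $\Phi^3$ is Lipschitz in $y$, because $\p_3\Phi^3=\mathcal S-\p_\alpha\Phi^\alpha$.

\subsection{The elliptic equation on the boundary}
Define $b^{c\alpha}=\gamma^{\alpha\beta}\p_\beta\phi^c$ and $a^{\alpha\beta}=b^{c\alpha}b^{c\beta}$. The matrix $a$ is Lipschitz in $(t,y)$, and $a(0,y_0)=a_0$. Put
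\[
\Theta=(\pb\eta,\pb^2\eta,\pb\phi,\pb^2\phi,\pb v,\tau,B,\pb B,\Phi^3).
\]
Every component of $\Theta$ is Lipschitz in $y$, uniformly in $t$.

\begin{prop}[Key identity]\label{key}
On $\Sigma_r$ we have
\begin{equation}\label{ell}
N\cdot\big(\p_t^2\eta+a^{\alpha\beta}\p_\alpha\p_\beta\eta\big)=-\Phi^3-gN_3 .
\end{equation}
Fix $\ell\in\{1,2\}$, and put $p_0=N\cdot\p_\ell v$ and $p_\alpha=N\cdot\p_\alpha\p_\ell\eta$ on $\Sigma_r$. These functions are Lipschitz, and
\begin{equation}\label{psys}
\p_tp_0+\p_\alpha(a^{\alpha\beta}p_\beta)=-\p_\ell\Phi^3+F(\Theta),\qquad\p_tp_\alpha-\p_\alpha p_0=F(\Theta),\qquad\p_1p_2-\p_2p_1=F(\Theta).
\end{equation}
At $t=0$ we have $p_0=\p_\ell u_0^3$ and $p_1=p_2=0$.
\end{prop}
\begin{proof}
The functions $\pb q$ and $G^{3l}\p_l\phi$ are Lipschitz in $y$ and vanish on $\Gamma$. So \eqref{frame} gives
\[
B^c=b^{c\alpha}\p_\alpha\eta+O(y_3),\qquad Dq=\Phi^3N/|N|^2+O(y_3).
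\]
As $\p_\alpha\eta^jD_j=\p_\alpha$, we get $B^c_jD_jB^c=b^{c\alpha}\p_\alpha B^c+O(y_3)$. Letting $y_3\to0$ in \eqref{mom}, we find
\begin{equation}\label{vt}
\p_tv=-\Phi^3N/|N|^2-b^{c\alpha}\p_\alpha B^c-\tau^cB^c-ge_3=F(\Theta)\quad\text{on }\Sigma_r .
\end{equation}
On $\Sigma_r$ we have $N\cdot B^c=0$ and $N\cdot\p_\alpha B^c=b^{c\beta}N\cdot\p_\alpha\p_\beta\eta$. The scalar product of \eqref{vt} with $N$ is thus \eqref{ell}.

By \eqref{norm} and \eqref{vt}, $p$ is Lipschitz. Write $\p_0=\p_t$. For $i,j\in\{0,1,2\}$,
\[
\p_ip_j-\p_jp_i=\p_iN\cdot\p_j\p_\ell\eta-\p_jN\cdot\p_i\p_\ell\eta=F(\Theta).
\]
Finally, applying $\p_\ell$ to \eqref{ell} gives
\begin{align*}
\p_tp_0+\p_\alpha(a^{\alpha\beta}p_\beta)={}&-\p_\ell\Phi^3-g\p_\ell N_3+\p_tN\cdot\p_\ell v-\p_\ell N\cdot\p_tv\\
&+\p_\alpha(a^{\alpha\beta}N)\cdot\p_\beta\p_\ell\eta-\p_\ell(a^{\alpha\beta}N)\cdot\p_\alpha\p_\beta\eta .
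\end{align*}
By \eqref{vt}, all terms after the first have the form $F(\Theta)$.
\end{proof}

\section{Energy estimate I: Estimates for $\phi$ and $q$}
We prove Theorem \ref{obs} by induction. Let $(H_j)$ be the statement
\begin{equation}\tag{$H_j$}
\|W\|_{\Ht j(Q_r)}+\|p\|_{L^2(0,r;H^{j-1/2}(\Gamma_r))}\le K_j\qquad(\ell=1,2).
\end{equation}
By \eqref{norm}, $(H_1)$ holds with $K_1$ depending only on $M$.

\begin{prop}\label{step}
Assume the hypotheses of Theorem \ref{obs}, and assume $(H_{k-1})$ on $Q_r$. There is $\rho=\rho(k,M,\mu,r)>0$ such that $(H_k)$ holds on $Q_{\rho/2}$ and $\|u_0^3\|_{H^k(\Gamma_{\rho/2})}\le K_k$. The constant $K_k$ depends only on $k,M,\mu,r,K,K_{k-1}$.
\end{prop}

The proof occupies Sections 4--6. There $C_0$ depends only on $k,M,\mu$, while $C$ may also depend on $r,\rho,K,K_{k-1}$. Write $Z=\Lk\pb^k$ and
\[
E=[\nabla\eta]_k+[\nabla\phi]_k,\qquad I=[\nabla v]_k+[\nabla\tau]_k .
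\]
Both quantities are finite, and we must bound them independently of $\kappa$. By $(H_{k-1})$, each of $Z\phi$, $Zv$, $Z\tau$, $Zq$ is a term $\RR$. We also have $W\in\Lt\cap\Ht{k-1}$ and $(W,\pb Y)\in\Lt\cap\Ht{k-2}$. So Lemma \ref{comm}(ii) gives
\begin{equation}\label{rules}
ZF(W)=F'(W)ZW+\RR,\qquad[F(W,\pb Y)]_{k-1}\le C_0E+C .
\end{equation}
Since $\chi_0$ is nonincreasing and vanishes for $t\ge\rho$,
\begin{equation}\label{volt}
\Big\|\chi\int_0^tf\Big\|_{L^2(Q_r)}\le\rho\|\chi f\|_{L^2(Q_r)} .
\end{equation}
Applying this to $\eta={\rm id}+\int_0^tv$ and $\phi=d_0+\int_0^t\tau$, we obtain
\begin{equation}\label{EI}
E\le\rho I+C .
\end{equation}

\begin{lem}[Estimate for $\p_t\phi$]\label{ltau}
$[\nabla\tau]_k\le C_0([\nabla v]_k+E)+C$.
\end{lem}
\begin{proof}
Apply $Z$ to \eqref{heat} and test with $\chi^2Z\tau$. This is allowed, because $\chi Z\tau\in L^2_tH^1$ and its time derivative lies in the dual space. We get
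\begin{align*}
\int_{Q_r}\chi^2Z\Psi^j\cdot\p_jZ\tau={}&\frac12\int_{U_r}\chi^2(0)|Z\tau_0|^2\\
&+\int_{Q_r}\Big(\chi\p_t\chi\,Z\tau-2\chi\p_j\chi\,Z\Psi^j+\chi^2Z\p_t(|B|^2\phi)\Big)\cdot Z\tau .
\end{align*}
Here $\|\tau_0\|_{H^k}\le C$ and $Z\tau=\RR$. The functions $\Psi$ and $\p_t(|B|^2\phi)$ depend smoothly on $(Y,\nabla v,\tau,\nabla\tau)$. By \eqref{rules}, the right side is at most $C(1+E+I)$. Also by \eqref{rules},
\[
|Z\Psi^j-G^{jl}\p_lZ\tau|\le C_0(|Z\nabla v|+|ZY|)+|\RR| .
\]
Use the ellipticity of $G$, sum over the derivatives of order $k$, and apply Young's inequality.
\end{proof}

\begin{lem}[Pressure estimate]\label{lq}
$[\nabla q]_k+[\nabla\Phi^3]_{k-1}\le C_0E+C$.
\end{lem}
\begin{proof}
Apply $Z$ to \eqref{press} and test with $\chi^2Zq$, which vanishes on $\Gamma$. After moving one tangential derivative off $\mathcal S$, we have
\[
\int_{Q_r}Z\Phi^j\,\p_j(\chi^2Zq)=\int_{Q_r}\Lk\pb^{k-1}\mathcal S\;\pb(\chi^2Zq)\le[\mathcal S]_{k-1}\big([\nabla q]_k+C\big).
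\]
By \eqref{rules}, $[\mathcal S]_{k-1}\le C_0E+C$ and $|Z\Phi^j-G^{jl}\p_lZq|\le C_0|ZY|+|\RR|$. Young's inequality gives $[\nabla q]_k\le C_0E+C$, and hence $[\Phi]_k\le C_0E+C$. It remains to use $\p_3\Phi^3=\mathcal S-\p_\alpha\Phi^\alpha$.
\end{proof}

\section{Energy estimate II: Estimate on the boundary}
Put $\zeta=\chi\Lk\pb^{k-1}p$ on $\Sigma_r$, and extend it by zero to $[0,1]\times\Gamma$.

\begin{prop}\label{lbd}
If $\rho$ is small enough in terms of $k,M,\mu$, then
\[
|\zeta|_{1/2}+\|\zeta_0(0)\|_{L^2(\Gamma)}\le C_0E+C .
\]
\end{prop}
\begin{proof}
\emph{Step 1: the functions in \eqref{psys}.} We first extend $p$ to the interior. Let $p'$ be the product of $p$ with a cutoff which is supported in $\Gamma_r$ and equals $1$ on $\Gamma_{3r/4}$. Put $\tilde p(\cdot,y_3)=\Lambda_{|y_3|}p'$. This extension is Lipschitz in $y$, and $\|\tilde p\|_{L^\infty}\le C_0$. By Plancherel's theorem, $\|\nabla\tilde p\|_{\Ht{k-2}}\lesssim\|p'\|_{L^2_tH^{k-3/2}}$. Thus $\tilde p\in\LL^{k-1}$. Only the values on $\Gamma_{3r/4}$ enter below, so Lemma \ref{trace} applies to $p$ with $m=k-1$.

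By $(H_{k-1})$, Lemma \ref{Blip} and \eqref{press}, the functions $a$, $N$, $\pb v$, $B$ and $\Phi^3$ belong to $\LL^{k-1}$. By \eqref{rules},
\begin{equation}\label{aN}
[\nabla a]_{k-1}+[\nabla N]_{k-1}+[\nabla B]_{k-1}\le C_0E+C .
\end{equation}
All components of $\Theta$ lie in $\LL^{k-1}$ except $\pb^2\eta$, $\pb^2\phi$ and $\pb B$, which lie in $\LL^{k-2}$. For these three, the seminorm $[\nabla\,\cdot\,]_{k-2}$ is bounded by $C_0E+C$, by the definition of $E$ and \eqref{aN}. Hence \eqref{chain} gives $[\nabla F(\Theta)]_{k-2}\le C_0E+C$. By \eqref{tr1} and Lemma \ref{lq},
\begin{equation}\label{src}
|\chi\Lk\pb^{k-1}F(\Theta)|_{-1/2}+|\chi\Lk\pb^k\Phi^3|_{-1/2}\le C_0E+C .
\end{equation}

\emph{Step 2: the system for $\zeta$.} Write $Z'=\Lk\pb^{k-1}$. The first equation of \eqref{psys} gives
\begin{align*}
\p_t\zeta_0+\p_\alpha(a^{\alpha\beta}\zeta_\beta)={}&\chi Z'\big(F(\Theta)-\p_\ell\Phi^3\big)+\p_t\chi\,Z'p_0+\p_\alpha\chi\,Z'(a^{\alpha\beta}p_\beta)\\
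&-\p_\alpha\big(\chi Z'(a^{\alpha\beta}p_\beta)-a^{\alpha\beta}\chi Z'p_\beta\big).
\end{align*}
The right side is at most $C_0E+C$ in the norm $|\cdot|_{-1/2}$. Indeed, \eqref{src} bounds the first term, the first inequality in \eqref{tr1} bounds the next two, and \eqref{tr2} with \eqref{aN} bounds the last. In the same way,
\[
|\p_t\zeta_\alpha-\p_\alpha\zeta_0|_{-1/2}+|\p_1\zeta_2-\p_2\zeta_1|_{-1/2}\le C_0E+C,\qquad|\zeta|_{-1/2}\le C .
\]

\emph{Step 3: freezing the coefficients.} On $\Sigma_{2\rho}$ we have $|a-a_0|\le C_0\rho$. The Gagliardo formula for the $H^{1/2}$ norm gives
\[
\|f_1f_2\|_{H^{1/2}}\lesssim\|f_1\|_{L^\infty}\|f_2\|_{H^{1/2}}+\|f_1\|_{W^{1,\infty}}\|f_2\|_{L^2}.
\]
Take for $f_1$ the product of $a-a_0$ with a cutoff supported in $\Gamma_{2\rho}$ and equal to $1$ on $\Gamma_\rho$. Then
\[
|\p_\alpha((a-a_0)^{\alpha\beta}\zeta_\beta)|_{-1/2}\le C_0\rho|\zeta|_{1/2}+C|\zeta|_0\le C_0\rho|\zeta|_{1/2}+C|\zeta|_{1/2}^{1/2},
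\]
where we interpolated in the last step. We have $\zeta_1(0)=\zeta_2(0)=0$, so Lemma \ref{model} applies. For small $\rho$, the two terms just found are absorbed by its left side.
\end{proof}

\section{Energy estimate III: Estimates for curl and div}
\begin{lem}\label{lv}
$[\nabla v]_k\le C_0(\rho I+E)+C$.
\end{lem}
\begin{proof}
Put $z=\chi Zv$. On the support of $\chi$, the quantities $\nabla\eta-{\rm Id}$, $A-{\rm Id}$ and $N-e_3$ are bounded by $C_0\rho$. Apply $Z$ to \eqref{cauchy} and use \eqref{rules}. This gives there
\begin{align*}
|\dive Zv|&\le C_0\big(\rho|Z\nabla v|+|Z\nabla\eta|\big)+|\RR|,\\
|\curl Zv|&\le C_0\big(\rho|Z\nabla v|+|Z\nabla\eta|\big)+|Z\curl u_0|+C_0\int_0^t\big(|Z\nabla\tau|+|Z\nabla\phi|\big)+|\RR| .
\end{align*}
By \eqref{volt} and the hypothesis on $\curl u_0$,
\[
\|\dive z\|_{L^2(Q_r)}+\|\curl z\|_{L^2(Q_r)}\le C_0(\rho I+E)+C .
\]
For the normal trace, write $\pb^k=\pb^{k-1}\p_\ell$. Inequality \eqref{tr2}, applied to $N$ and $\p_\ell v$, and \eqref{aN} give
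\[
|\zeta_0-N\cdot z|_{1/2}\le C_0E+C.
\]
Moreover $|(N-e_3)\cdot z|_{1/2}\lesssim\|(N-e_3)\cdot z\|_{L^2_tH^1}\le C_0\rho I+C$. By Proposition \ref{lbd}, $|z^3|_{1/2}\le C_0(\rho I+E)+C$. The lemma now follows from \eqref{hodge}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step} and Theorem \ref{obs}]
Lemmas \ref{ltau} and \ref{lv}, together with \eqref{EI}, give $I\le C_0\rho I+C$. Choose $\rho$ so that Proposition \ref{lbd} applies and $C_0\rho\le\frac12$. Since $I$ is finite, $I\le C$, and then $E\le C$. Lemma \ref{lq} and Proposition \ref{lbd} yield
\[
[W]_k+|\chi\Lk\pb^{k-1}p|_{1/2}+\|\chi(0)\Lk\pb^ku_0^3\|_{L^2(\Gamma)}\le C .
\]
Letting $\kappa\to0$ proves Proposition \ref{step}. Applying it at the orders $2,\dots,k$, starting from $(H_1)$, proves Theorem \ref{obs}.
\end{proof}

\section{Construction of compatible initial data}\label{s:comp}
Let $\XX_m$ be the set of data for which the formally computed quantities $\p_t^j(G^{3l}\p_l\phi)|_{t=0}$ vanish on $\p\Omega$ for $0\le j\le m$. Then $\XX=\bigcap_m\XX_m$. The recursion in Lemma \ref{jets} below defines these quantities and shows that each $\XX_m$ is closed in $C^\infty$.

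\begin{prop}\label{comp}
Let $k\ge2$ be even and $(u_0,d_0)\in\XX$. Let $(u_n,d_n)$ be data converging to $(u_0,d_0)$ in $H^k\times H^{k+2}$. For large $n$ there are $d_n'$ such that
\[
(u_n,d_n')\in\XX,\qquad d_n'=d_n\ \text{on }\p\Omega,\qquad d_n'\to d_0\ \text{in }H^{k+2}.
\]
\end{prop}

As in the linear theory \cite{RM}, we correct the normal derivatives of the data in thin boundary layers.

\subsection{The form of the conditions}
We first remove the constraint $|d|=1$. For $w\in\R^3\setminus\{0\}$ put $\phi=w/|w|$, and consider
\begin{equation}\label{w}
\p_tw=\p_j(G^{jl}\p_lw)+|D\phi|^2w-2D_i|w|\,D_i\phi .
\end{equation}
This says that $\phi$ solves the director equation and that $|w|$ solves the linear heat equation. We couple it with the fluid equations, written in terms of $\pi=q+\frac12|B|^2$:
\begin{equation}\label{fl}
\p_tv+D\pi+\tau^cB^c+ge_3=0,\qquad D\cdot v=0,\qquad\pi|_\Gamma=\tfrac12|B|^2,\qquad v^3|_{y_3=-1}=0 .
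\end{equation}
In this subsection $\eta_j$, $w_j$, $\pi_j$ and $G_j$ denote the formal $j$-th time derivatives at $t=0$. If $w$ satisfies the Neumann condition to order $m$, then so does $\phi$. If $|w_0|=1$, then $w=\phi$ as formal series. It therefore suffices to find a compatible $w_0$ and to normalize it.

For integers $s\ge\max(2m,2)$, put
\[
\YY^s_m=\prod_{j=0}^mH^{s+1/2-2j}(\p\Omega),\qquad Lw_0=\big(\p_3\Delta^jw_0|_{\p\Omega}\big)_{0\le j\le m}.
\]
The operator $L:H^{s+2}(\Omega)\to\YY^s_m$ is bounded.

\begin{lem}\label{jets}
The conditions of order at most $m$ have the form $Lw_0+R(u_0,w_0)=0$. The component of $R$ with $j=0$ vanishes. For every $s\ge\max(2m,2)$, the map $R$ is smooth from $\{(u_0,w_0)\in H^s\times H^{s+1}:\min|w_0|>0\}$ to $\YY^s_m$.
\end{lem}
\begin{proof}
We claim that
\[
\eta_j,\ w_j-\Delta^jw_0\in H^{s+2-2j}\quad(1\le j\le m),\qquad\pi_j\in H^{s-2j}\quad(0\le j\le m-2),
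\]
with smooth dependence on the data. In particular $w_j\in H^{s+1-2j}$, and $G_j\in H^{s+1-2j}$ for $j\ge1$. We start from $\eta_1=u_0$ and argue by induction. Every product below has at most one factor outside $H^2$, so the usual Sobolev product rules apply.

Applying $\p_t^j$ to \eqref{w} expresses $w_{j+1}-\Delta w_j$ through the terms $\dive(G_i\nabla w_{j-i})$, $1\le i\le j$, and the $j$-th derivative of the semilinear term. All of them lie in $H^{s-2j}$. This proves the claim for $w_{j+1}$.

For $j\le m-2$, differentiating \eqref{fl} gives
\[
\eta_{j+2}+\nabla\pi_j=f_1,\qquad\dive\eta_{j+2}=f_2,\qquad\pi_j|_\Gamma=f_3|_\Gamma,\qquad\eta^3_{j+2}|_{y_3=-1}=0,
\]
where $f_1,f_2\in H^{s-1-2j}$ and $f_3\in H^{s-2j}$ are already known. This is a Poisson equation for $\pi_j$, with Dirichlet data on $\Gamma$ and Neumann data on the bottom. It has a unique solution in $H^{s-2j}$, and then $\eta_{j+2}\in H^{s-1-2j}$. The claim follows.

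Consequently $\p_t^j(G^{3l}\p_lw)|_{t=0}-\p_3\Delta^jw_0\in H^{s+1-2j}(\Omega)$. Its trace is the $j$-th component of $R$.
\end{proof}

\subsection{Solving the conditions}
For a parameter $\lambda_j\ge1$ we define an extension operator $\EE_j$. Let $\beta$ be a smooth function supported in $(-\frac12,\frac12)$ and equal to $1$ near $0$. For data on $\Gamma$, set
\[
\EE_j(e^{i\xi\cdot y'})=e^{i\xi\cdot y'}\beta\big((\lambda_j+|\xi|)y_3\big)P_j(y_3),\qquad P_j(y_3)=\frac1{j!}\,\p_z^j\frac{\sinh(\sqrt z\,y_3)}{\sqrt z}\Big|_{z=|\xi|^2}.
\]
For data on the bottom, replace $y_3$ by $y_3+1$. With $P_{-1}=0$ we have $(\p_3^2-|\xi|^2)P_j=P_{j-1}$, $P_j(0)=0$ and $P_j'(0)=\delta_{j0}$. Hence
\[
\EE_jf=0,\qquad\p_3\Delta^i\EE_jf=\delta_{ij}f\qquad\text{on }\p\Omega .
\]
The function $P_j$ is $y_3^{2j+1}$ times an entire function of $|\xi|y_3$. The $H^n$ norm of the mode above is therefore $O((\lambda_j+|\xi|)^{n-2j-3/2})$. It follows that $\EE f=\sum_{j\le m}\EE_jf_j$ is a bounded map $\YY_m^s\to H^{s+2}$ with $L\EE={\rm Id}$. It also follows that
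\begin{equation}\label{small}
\|\EE_m\|_{H^{1/2}(\p\Omega)\to H^{2m+1}(\Omega)}\to0\qquad\text{as }\lambda_m\to\infty .
\end{equation}
For a datum $(u,d)$, the field $w_0=d+\EE f$ is compatible to order $m$ exactly when
\begin{equation}\label{feq}
f+Ld+R(u,d+\EE f)=0 .
\end{equation}
Every solution $f\in\YY_m^s$ is smooth. Indeed, $\EE f\in H^{s+2}$, so Lemma \ref{jets} and \eqref{feq} give $f\in\YY_m^{s+1}$, and we can repeat the argument.

\begin{lem}\label{inv}
Given a datum $(u,d)$ and $m\ge0$, one can choose $\lambda_0,\dots,\lambda_m$ so that $T_m={\rm Id}+\p_wR(u,d)\EE$ is invertible on $\YY_m^s$ for every $s\ge\max(2m,2)$.
\end{lem}
\begin{proof}
We have $T_0={\rm Id}$. Suppose that $\lambda_0,\dots,\lambda_{m-1}$ have been chosen. By \eqref{small}, as $\lambda_m\to\infty$ the operator $T_m$ converges in norm on $\YY_m^{2m}$ to a block triangular operator with diagonal blocks $T_{m-1}$ and ${\rm Id}$. So $T_m$ is invertible on this space for large $\lambda_m$. Since $T_m-{\rm Id}$ maps $\YY_m^s$ to $\YY_m^{s+1}$, it is invertible for larger $s$ as well.
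\end{proof}

\begin{lem}\label{up}
Let $m\ge1$ and $(u,d)\in\XX_{m-1}$. There are $d'$, arbitrarily close to $d$ in $H^{2m+1}$, such that $(u,d')\in\XX_m$ and $d'=d$ on $\p\Omega$.
\end{lem}
\begin{proof}
We have $Ld+R(u,d)=(0,\dots,0,e)$ for some smooth $e$. Choose $\lambda_0,\dots,\lambda_{m-1}$ by Lemma \ref{inv}, and substitute $f=f'-(0,\dots,0,e)$ in \eqref{feq}. The equation becomes
\[
f'+R(u,d-\EE_me+\EE f')-R(u,d)=0\qquad\text{in }\YY_m^{2m}.
\]
Regard the operator $\EE_m:H^{1/2}\to H^{2m+1}$ as a parameter. When it is zero, $f'=0$ is a solution, and the derivative in $f'$ is the invertible triangular operator found above. By \eqref{small} and the implicit function theorem, there is a solution for large $\lambda_m$, and $\EE f\to0$ in $H^{2m+1}$ as $\lambda_m\to\infty$. Take $d'=(d+\EE f)/|d+\EE f|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{comp}]
Write $k=2m$, and apply Lemma \ref{inv} at $(u_0,d_0)$. The left side of \eqref{feq} is a smooth function of $(u,d,f)\in H^k\times H^{k+2}\times\YY^k_m$ near $(u_0,d_0,0)$, and vanishes at that point. The implicit function theorem gives solutions $f_n\to0$ for the data $(u_n,d_n)$. Normalizing $d_n+\EE f_n$, we obtain data in $\XX_m$ whose directors converge to $d_0$ in $H^{k+2}$.

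For each $n$, now apply Lemma \ref{up} at the orders $j=m+1,m+2,\dots$, with the $j$-th correction smaller than $2^{-j}/n$ in $H^{2j+1}$. The resulting sequence converges in $C^\infty$ to a datum $(u_n,d_n')\in\XX$. Since $2j+1\ge k+2$, these corrections add up to at most $1/n$ in $H^{k+2}$. No step changes the boundary values.
\end{proof}

\section{Nonexistence of solutions}
\begin{proof}[Proof of Theorem \ref{main}]
Fix $y_0\in\Gamma$. Let $\mathcal O(y_0)\subset\XX$ be the open set on which the matrix $a_0$ is positive definite. This set is dense. Indeed, the director of any datum in $\XX$ is a $C^\infty$ limit of unit fields whose tangential gradient has rank two at $y_0$. Proposition \ref{comp}, with $k$ arbitrarily large, restores compatibility without changing their values on $\Gamma$.

For $j\in\mathbb N$, let $\mathcal A(y_0,j)$ be the set of data in $\XX$ which satisfy $a_0\ge j^{-1}{\rm Id}$ and have a local solution on $Q_{1/j}(y_0)$ with norm at most $j$. We claim that it is nowhere dense.

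Suppose that its closure contains a neighborhood of some $(u_0,d_0)\in\XX$. Then for some even $k\ge2$ and some $\epsilon>0$, the closure contains the open set
\[
\mathcal U=\big\{(u,d)\in\XX:\ \|u-u_0\|_{H^k}+\|\curl(u-u_0)\|_{H^k}+\|d-d_0\|_{H^{k+2}}<\epsilon\big\}.
\]
By Theorem \ref{obs}, there are $\rho$ and $C$ such that $\|u^3\|_{H^k(\Gamma_\rho)}\le C$ on $\mathcal A(y_0,j)\cap\mathcal U$. By continuity, this bound holds on all of $\mathcal U$. Now take
\[
u_n=u_0+n^{-k-3/4}\,\nabla\frac{\cos(ny_1)\cosh(n(y_3+1))}{\cosh n}.
\]
Then $(u_n,d_0)$ is a datum, $\curl u_n=\curl u_0$, and $\|u_n-u_0\|_{H^k(\Omega)}\lesssim n^{-1/4}$. For large $n$, Proposition \ref{comp} gives $d_n'$ with $(u_n,d_n')\in\mathcal U$. But $\|u_n^3\|_{H^k(\Gamma_\rho)}\gtrsim n^{1/4}$ for large $n$. This contradiction proves the claim.

Let $\mathcal G$ be the intersection of the open dense sets $\mathcal O(y_0)\setminus\overline{\mathcal A(y_0,j)}$, where $j\in\mathbb N$ and $y_0$ ranges over a countable dense subset of $\Gamma$. By Baire's theorem, $\mathcal G$ is dense. If a datum in $\mathcal G$ had a local solution, we could restrict it to a smaller cylinder centered at one of these points $y_0$. The datum would then lie in $\mathcal A(y_0,j)$ for large $j$, which is impossible.
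\end{proof}

\begin{proof}[Proof of Corollary \ref{limit}]
Suppose that the norms are bounded along a subsequence. Lemma \ref{Blip} does not use the momentum equation or its boundary condition. Hence $\eta_n,\phi_n,N_n,B_n$ are uniformly Lipschitz on $Q_r$. Moreover, $v_n$ is bounded in $L^\infty_tW^{1,\infty}$, and $\p_tv_n$ is bounded in $L^\infty_tW^{-1,\infty}$. Along a further subsequence, these five sequences converge uniformly, and all the derivatives in \eqref{norm} converge weakly-$*$.

The cofactors $A_n$ converge weakly-$*$ to the cofactors $A$ of $\nabla\eta$, by the weak continuity of minors. They are uniformly Lipschitz in $t$, so they also converge in $C_tH^{-1}$. Since $q_n$ is bounded in $L^\infty_tW^{1,\infty}$, it follows that $A_nq_n\to Aq$ in distributions. The identities $N_n\cdot\p_3\eta_n=1$ and $B_n^c\cdot\p_l\eta_n=\p_l\phi_n^c$ pass to the limit, and so do the other products in \eqref{la}, each of which has at most one weakly convergent factor.

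The viscous stress is $O(\nu_n)$, and $|q_n|\le C(\sigma_n+\nu_n+|y_3|)$. Hence $q=0$ on $\Sigma_r$. The Neumann condition $N_n\cdot B_n^c=0$ and the initial conditions pass to the limit by uniform convergence. We have obtained a local solution with a datum in $\mathcal G$, contrary to Theorem \ref{main}.
\end{proof}

\section{The growth rate for small surface tension}
We prove Theorem \ref{rate}. The period has been chosen so that only the first Fourier mode of $h$ is unstable. The energy controls all other modes by this one. To follow it, we use a harmonic moment of the domain, a device familiar from Hele-Shaw flow \cite{Richardson}.

Multiply $t$, $x$, $h$ and $\theta$ by $n$, and call the new spatial variables $(x,z)$. The domain becomes $\{x\in\T,\ -n<z<h\}$, the director equation becomes $\p_t\theta+u\cdot\nabla\theta=n\Delta\theta$, and the parameters become
\[
\sigma'=n\sigma\in[\tfrac23,\tfrac23+c],\qquad g'=g/n=O(c),\qquad\nu'=n\nu=O(c).
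\]
We still have $\theta=x+\vartheta$ and $|h_x|\le c$, and $\int_\T h=0$ by conservation of volume. In this section $\|\cdot\|$ is the $L^2$ norm, $c$ is small, and the constants $C$ do not depend on $c$.

\subsection{The energy identity}
Put $e=\|u\|^2+\|\nabla\vartheta\|^2+\|h_x\|^2$ and $\mathbb Du=\nabla u+\nabla u^T$. The energy relative to the equilibrium is
\[
\mathcal H=\int_{\mathcal D_t}\Big(\tfrac12|u|^2+\tfrac12|\nabla\vartheta|^2+\vartheta_x\Big)+\int_\T\Big(\sigma'\big(\sqrt{1+h_x^2}-1\big)+\tfrac{g'}2h^2\Big).
\]
Testing the momentum equation with $u$ and the director equation with $-\Delta\theta$ gives
\[
\mathcal H'=-n\|\Delta\theta\|^2-\tfrac{\nu'}2\|\mathbb Du\|^2.
\]
By \eqref{planardata}, $\mathcal H(0)\le C\delta^2$.

Let $\tilde\vartheta(x,z)=\vartheta(x,z+h(x))$ for $1-n<z<0$. Then
\[
\int_{\mathcal D_t}\vartheta_x=-\int_\T h_x\,\tilde\vartheta(x,0)\,dx,\qquad\|\nabla\tilde\vartheta\|\le(1+c)\|\nabla\vartheta\|.
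\]
The trace inequality on a strip gives $\tanh(n-1)\,\||\p_x|^{1/2}\tilde\vartheta(\cdot,0)\|^2\le\|\nabla\tilde\vartheta\|^2$. So, for small $c$,
\[
\Big|\int_{\mathcal D_t}\vartheta_x\Big|\le\tfrac9{20}\|\nabla\vartheta\|^2+\tfrac35\||\p_x|^{1/2}h\|^2,\qquad\sigma'\big(\sqrt{1+h_x^2}-1\big)\ge\tfrac5{16}h_x^2 .
\]
For $|\xi|\ge2$ we have $\frac5{16}\xi^2-\frac35|\xi|\ge\frac1{80}\xi^2$. Therefore $\mathcal H\ge e/80-C|\hat h(1)|^2$.

Define
\[
\psi=e^{-ix}\frac{\cosh(z+n)}{\cosh n},\qquad m(t)=\int_{\mathcal D_t}\psi=\int_\T e^{-ix}h\,dx+O(\|h\|^2).
\]
Since $\|h\|^2\le Cc\|h_x\|$, we have $|m|\le C\|h_x\|\le Cc$ and $|\hat h(1)|\le C|m|+Cc\sqrt e$. Hence
\begin{equation}\label{en}
e(t)+\int_0^t\big(n\|\Delta\theta\|^2+\nu'\|\mathbb Du\|^2\big)\le C\big(\delta^2+|m(t)|^2\big).
\end{equation}

\subsection{The equation for the moment}
We have $m'=\int u\cdot\nabla\psi$, $m(0)=0$ and $m'(0)=\pi\delta$. The function $\psi$ is harmonic, and $\psi_z=0$ on the bottom. So the interior pressure drops out of the next derivative:
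\[
m''=\int_{\mathcal D_t}\big(u\otimes u+\nabla\theta\otimes\nabla\theta-\nu'\mathbb Du\big):\nabla^2\psi-g'\int_{\mathcal D_t}\psi_z-\sigma'\int_{\{z=h\}}H\,\p_{\mathbf n}\psi .
\]
Write
\[
\nabla\theta\otimes\nabla\theta:\nabla^2\psi=-\psi_{xx}+2\nabla\theta\cdot\nabla\psi_x+\nabla\vartheta\otimes\nabla\vartheta:\nabla^2\psi .
\]
By the Neumann condition, its integral is $m-2\int\Delta\theta\,\psi_x+O(e)$. Next, $\int_{\mathcal D_t}\psi_z=m\tanh n+O(e)$. Finally, integrating by parts along the surface gives
\[
\int_{\{z=h\}}H\,\p_{\mathbf n}\psi=\int_\T\frac{\psi_{xx}+2h_x\psi_{xz}+h_x^2\psi_{zz}}{\sqrt{1+h_x^2}}\Big|_{z=h}dx=(-m+2m)\tanh n+O(e).
\]
Altogether,
\[
m''=\big(1-(\sigma'+g')\tanh n\big)m+O\big(e+\|\Delta\theta\|+\nu'\|\mathbb Du\|\big).
\]
Put $\omega=1/\sqrt3$ and $m^*(t)=\delta+\sup_{[0,t]}|m|\le Cc$. By \eqref{en} and the Cauchy--Schwarz inequality,
\begin{equation}\label{ode}
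m''=\omega^2m+f,\qquad\int_{\max(t-1,0)}^t|f|\le C\sqrt c\;m^*(t).
\end{equation}

\subsection{Proof of Theorem \ref{rate}}
Let $z_\pm=m'\pm\omega m$ and $z^*(t)=\sup_{[0,t]}|z_+|$. Then $z_\pm'=\pm\omega z_\pm+f$ and $z_\pm(0)=\pi\delta$. By \eqref{ode},
\begin{equation}\label{zm}
|z_-(t)|\le\pi\delta e^{-\omega t}+C\sqrt c\,m^*(t).
\end{equation}
Since $2\omega m=z_+-z_-$, it follows that $m^*\le Cz^*$. For an integer $j$ and $t\in[j,j+1]\cap[0,T]$, we then have
\[
|z_+(t)-e^{\omega(t-j)}z_+(j)|\le C\sqrt c\,z^*(t).
\]
Suppose that $z^*(j)\le2|z_+(j)|$, which is true for $j=0$. As $e^\omega<2$, we get $z^*(t)\le3|z_+(j)|$, and so
\[
|z_+(t)|=\big(1+O(\sqrt c)\big)e^{\omega(t-j)}|z_+(j)| .
\]
This implies $z^*(j+1)\le2|z_+(j+1)|$ if $j+1\le T$. By induction,
\[
|z_+(t)|=\pi\delta\exp\big(\omega t+O(\sqrt c)(1+t)\big),\qquad m^*(t)\le C|z_+(t)|\qquad(0\le t\le T).
\]
For $t\ge\frac23$ and small $c$, inequality \eqref{zm} now gives $|m(t)|\ge C^{-1}|z_+(t)|$. By \eqref{en}, $C^{-1}|m|\le\|h_x\|\le Cm^*$. Hence $\|h_x(t)\|$ is comparable to $|z_+(t)|$ for $t\ge\frac23$.

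The rescaling does not change $\|h_x\|_{L^2(\T)}$. Since $n\sigma\ge\frac23$ and $n\omega=(1+O(c))\lambda_\sigma$, the theorem follows once $c$ is small in terms of $\varepsilon$. \qed

\begin{rmk}
The freedom in $\vartheta_0$ in \eqref{planardata} leaves room for the compatibility conditions when $\nu=0$. The proofs of Lemmas \ref{jets}--\ref{up} apply for $\sigma>0$, with the scalar periodic function $\vartheta$ in place of $w$, because the additional boundary datum $\sigma\p_t^jH$ lies in $H^{s-2j}$. Starting from $\vartheta_0=0$, they give a smooth $\vartheta_0$ which is compatible to all orders and arbitrarily small in $H^3$.
\end{rmk}

\end{document}
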